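\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Alb}{Alb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Nilpotent quotients without properness]{The nilpotent quotients of normal quasi-K\"ahler spaces with arbitrary quasi-Albanese map}
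\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal quasi-projective variety or, more generally, a normal quasi-K\"ahler space, and let $Z'$ be the Stein factorisation of its quasi-Albanese map. We construct an affine modification $B$ of $Z'$ and a principal $(\CC^*)^r$-bundle $P$ over $B$ such that $\pi_1(X)$ and $\pi_1(P)$ have the same torsionfree nilpotent quotients. This removes the assumptions of properness and of algebraicity from a theorem of Aguilar Aguilar and Campana, in which $P=B=Z'$.

We give a necessary and sufficient condition for their conclusion to hold unchanged, and we show that the nilpotent cover of $X$ is holomorphically convex as soon as some smaller cover is. In the algebraic case we also control torsion: the nilpotent quotients of class $n$ of the two groups differ only at primes bounded linearly in $n$.
\end{abstract}

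\maketitle
\tableofcontents

\section{Introduction}

By a \emph{normal quasi-K\"ahler space} we mean a dense Zariski open subset $X$ of a normal irreducible compact complex space $\ov X$ bimeromorphic to a K\"ahler manifold. \emph{Morphisms} are the holomorphic maps which extend meromorphically to the compactifications. Normal quasi-projective varieties, with regular maps, are the basic example.

A \emph{model} of $X$ is a modification $\ov M\to\ov X$, with $\ov M$ a K\"ahler manifold, in which the preimage $M$ of $X$ is the complement of a simple normal crossings divisor $D=\sum_{i\in I}D_i$. The model is \emph{adapted} to a morphism $f:X\to Y$ if $f$ gives a holomorphic map $\ov f:\ov M\to\ov Y$ and $\ov f^{-1}(\ov Y\setminus Y)$ is a union of components of $D$. We then let $J(f)\subset I$ index the remaining components, those which $f$ does not send to infinity. Any model becomes adapted after blow-ups inside $D$.

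Let $\alpha_X:X\to\Alb(X)$ be the quasi-Albanese map (see the Appendix). Its target is an extension of a compact torus $A$ by some $(\CC^*)^k$, and it induces a holomorphic map $a:\ov M\to A$. Let $Z_0'$ be the normalisation of the Zariski closure of $\alpha_X(X)$. The Stein factorisation, taken on compactifications, gives
$$X\xrightarrow{\ \sigma\ }Z'\xrightarrow{\ \varphi\ }Z_0',$$
where $Z'$ is normal, $\sigma$ is dominant with connected general fibre, and $\varphi$ is finite of some degree $e$.

For a group $G$ with lower central series $G=\Gamma_1G\supset\Gamma_2G\supset\cdots$, we put $G_n=G/\Gamma_{n+1}G$ and $G'_n=G_n/\mathrm{Torsion}$, and we let $G^{nilp}$ be the image of $G$ in $\varprojlim G_n'$. The Galois cover of $X$ with group $\pi_1(X)^{nilp}$ is written $X^{nilp}$.

\medskip

Extending \cite{Ca}, Aguilar Aguilar and Campana \cite{AC} proved the following. \emph{If $X$ is quasi-projective and $\alpha_X$ is proper, then $\pi_1(X)^{nilp}$ equals $\pi_1(Z')^{nilp}$, and is a subgroup of index at most $e$ in $\pi_1(Z_0')^{nilp}$.}

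Without properness this fails in two familiar ways. Over an elliptic curve, one can remove a point, or one can take a $\CC^*$-bundle of nonzero degree (\cite{CDY}, \cite{AC}). Our main result says that these two operations explain the failure in general, provided the first is understood in the following wider sense.

An \emph{affine modification} of $Z'$ is a bimeromorphic morphism $B\to Z'$, with $B$ normal, which factors through a finite map from $B$ to a principal $(\CC^*)^m$-bundle over $Z'$. It need not be onto: removing the support of an effective Cartier divisor is an example. In the algebraic case it is an affine birational morphism.

\begin{theorem}\label{main}
For every normal quasi-K\"ahler space $X$, the map $\sigma$ factors as
$$X\xrightarrow{\ \phi\ }P\longrightarrow B\longrightarrow Z',$$
where $B\to Z'$ is an affine modification, $P\to B$ is a principal $(\CC^*)^r$-bundle, and:

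1. $\pi_1(X)\to\pi_1(P)$ is onto, and induces isomorphisms $\pi_1(X)'_n\cong\pi_1(P)'_n$ for all $n$. Hence $\pi_1(X)^{nilp}\cong\pi_1(P)^{nilp}$.

2. The kernel of $\pi_1(X)^{nilp}\to\pi_1(B)^{nilp}$ is central, is isomorphic to $\Z^r$, and injects into $\pi_1(X)'_2$.

3. For a morphism $h:Y\to X$ of normal quasi-K\"ahler spaces, $\phi\circ h$ is constant if and only if $\pi_1(Y)\to\pi_1(X)^{nilp}$ is trivial.

If $\alpha_X$ is proper, then $P=B=Z'$. If $X$ is quasi-projective, so are $P$ and $B$, and the maps are regular.
\end{theorem}

The bundle cannot be dispensed with, and $B$ cannot be replaced by an open subset of $Z'$ (Examples \ref{ex1} and \ref{ex2}).

\begin{corollary}\label{class}
1. If $\pi_1(B)^{nilp}$ is nilpotent of class $\nu$, then $\pi_1(X)^{nilp}$ is nilpotent of class at most $\max\{2,\nu\}$.

2. If $\dim Z'=1$, the torsionfree nilpotent quotients of $\pi_1(X)$ are those of a smooth curve, or those of a $\CC^*$-bundle of nonzero degree over a compact smooth curve.
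\end{corollary}

\begin{corollary}\label{convex}
1. $P^{nilp}$ is Stein, and $X^{nilp}=X\times_PP^{nilp}$.

2. If some cover of $X$ dominated by $X^{nilp}$ is holomorphically convex, so is $X^{nilp}$.

3. $X$ is Zariski open in a normal quasi-K\"ahler space $X^+$ such that $\pi_1(X)^{nilp}=\pi_1(X^+)^{nilp}$ and $(X^+)^{nilp}$ is holomorphically convex.
\end{corollary}

Applied to the cover induced by the universal cover of $\Alb(X)$, Claim 2 gives the holomorphic convexity of $X^{nilp}$ when $\alpha_X$ is proper. This was known for projective manifolds \cite{K}, compact K\"ahler manifolds (Leroy, see \cite{Cl}), quasi-projective varieties (\cite{GGK}, \cite{AC}) and quasi-K\"ahler manifolds \cite{CDHP}. For algebraic varieties and linear representations, partial compactifications like that of Claim 3 are constructed in \cite{BBT}.

\medskip

We can also say exactly when the conclusion of \cite{AC} holds as it stands.

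\begin{theorem}\label{crit}
For a normal quasi-K\"ahler space $X$, with a model adapted to $\sigma$, the following are equivalent:

1. $\pi_1(X)^{nilp}\to\pi_1(Z')^{nilp}$ is an isomorphism.

2. $\pi_1(X)^{nilp}\to\pi_1(Z'_0)^{nilp}$ is injective.

3. $\pi_1(X)'_2\to\pi_1(Z')'_2$ is an isomorphism.

4. Whenever $\sum m_i[D_i]\in a^*H^2(A,\Q)$ with $m_i\in\Q$, we have $m_i=0$ for all $i\in J(\sigma)$.

5. The factorisation constructed for Theorem \ref{main} has $P=B=Z'$.

The image of the map in 2 always has finite index dividing $e$. The five conditions hold if $\alpha_X$ is proper, and also if $A$ is a point.
\end{theorem}

Our last result concerns nilpotent quotients with torsion. When $\alpha_X$ is proper, it compares $X$ with $Z'$.

\begin{theorem}\label{torsion}
Let $X$ be a normal quasi-projective variety. There is a constant $c_X$ such that, for every $n\geq1$, the kernel of the surjection $\pi_1(X)_n\to\pi_1(P)_n$ is finite, and its order has no prime factor larger than $c_Xn$.
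\end{theorem}

We do not know whether the bound can be taken independent of $n$ (Question \ref{q}).

\medskip

The proofs rest on the mixed Hodge theory of the fundamental groupoid (\cite{H}, \cite{HZ}), and do not use the results of \cite{AC}. Several of the ideas come from earlier work. That compact fibres are controlled by $H_1$ is due to Katzarkov \cite{K} and Leroy. That open subvarieties are controlled at the second step is the ``two-step phenomenon'' of Cao, Deng, Hacon and P\u aun \cite{CDHP}. They deduce two-step nilpotency when $\alpha_X$ is dominant and its general fibre generates the kernel of $\pi_1(X)\to\pi_1(\Alb(X))$. Torus bundles realising two-step quotients occur in \cite{HZ}, in \cite{Be} for curves, and in \cite{JL} for special manifolds. Rogov \cite{R} obtains nilpotent Shafarevich reductions of algebraic varieties from the higher Albanese manifolds.

Two further facts lead from there to the whole nilpotent completion of an arbitrary $X$. The general fibre of $\sigma$ always has central image (Proposition \ref{central}), and the boundary loops are detected by line bundles on $Z'$ (Proposition \ref{dual}). Theorem \ref{torsion} uses Galois weights modulo $p$, in the spirit of \cite{CH}, together with Serre's theorem on homotheties.

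\section{Kernels of fibrations}

We write $\fg(Y)$ for the Malcev Lie algebra of $\pi_1(Y)$ over $\Q$. It is pronilpotent, and ``ideal'' always means closed ideal. The groups $\pi_1(Y)^{nilp}$ and $\pi_1(Y)'_n$ are the images of $\pi_1(Y)$ in $\exp\fg(Y)$ and in its largest quotient of class $n$. Killing elements of $\pi_1(Y)$ amounts to dividing $\fg(Y)$ by the ideal generated by their logarithms.

Let $M=\ov M\setminus D$, with $\ov M$ a connected compact K\"ahler manifold and $D=\sum D_i$ a simple normal crossings divisor. For $x,y\in M$, let $R_{xy}$ be the $\Q$-vector space on the homotopy classes of paths from $x$ to $y$, completed with respect to the augmentation ideal. Thus $R_{xx}$ is the completed enveloping algebra of $\fg(M,x)$. We use the following theorem (\cite{H}, \cite{HZ}).

\medskip

\emph{The $R_{xy}$ are projective limits of mixed Hodge structures, functorially for morphisms. Composition of paths and the augmentations $R_{xy}\to\Q(0)$ are morphisms of mixed Hodge structures. The Lie algebra $\fg(M,x)\subset R_{xx}$ is a substructure, and it induces the usual structure on its abelianisation $H_1(M,\Q)$.}

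\medskip

Let $\Gr$ denote the graded object for the weight filtration $W$. This is an exact functor. Let $\gamma_i$ be a meridian, that is, a small loop around $D_i$, and let $\delta_i\in\Gr_{-2}\fg(M)$ be the class of $\log\gamma_i$. The graded Lie algebra $\Gr\fg(M)$ is generated by $\Gr_{-1}\fg(M)=H_1(\ov M,\Q)$ and the $\delta_i$, since these span its abelianisation.

A \emph{Hodge ideal} is an ideal which is a mixed Hodge substructure. Transport along paths preserves $W$. It also preserves Hodge ideals: if $\fa\subset\fg(M,y)$ is one, its transport to $x$ is the intersection of $\fg(M,x)$ with the closed span of $R_{xy}\,\fa\,R_{yx}$. We may therefore choose base points freely.

\begin{lemma}\label{compact}
Let $f:M\to Y$ be a proper holomorphic map with connected fibres onto a complex space. Let $V$ run through K\"ahler resolutions of the irreducible components of the fibres of $f$.

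1. $\pi_1(M)\to\pi_1(Y)$ is onto. Its kernel is normally generated by loops lying in fibres, and each such loop is homotopic to a product of images of paths in the $V$'s.

2. The kernel of $\fg(M)\to\fg(Y)$ is the ideal $\fa$ generated by the images of the $\fg(V)$. It is a Hodge ideal, and the ideal $\Gr\fa$ is generated in degree $-1$.
\end{lemma}

\begin{proof}
1. Preimages of connected open sets are connected. Hence a connected cover of $Y$ stays connected over $M$, which gives the surjectivity. Each fibre is a deformation retract of a neighbourhood. A cover of $M$ which is trivial on all fibres is therefore trivial over the preimages of small open sets of $Y$, and so descends to $Y$. This describes the kernel.

Let $\Phi$ be a fibre, $x\in\Phi$, and $U$ a contractible neighbourhood of $x$ in $\Phi$. The map $\coprod V\to\Phi$ is proper and onto. So every point close to $x$ is joined to $x$, inside $U$, by the image of a path in some $V$. Subdividing a loop of $\Phi$ gives the last assertion.

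2. Since $V$ is compact, $\Gr\fg(V)$ is generated in degree $-1$. By functoriality and the exactness of $\Gr$, the ideal $\fa$ is a Hodge ideal and $\Gr\fa$ is generated in degree $-1$. It remains to show that $\log g\in\fa$ for every loop $g$ in a fibre.

Let $\ov R_{xy}$ be the quotient of $R_{xy}$ by the closed span of $R_{xy}\fa$. Let $v,w\in V$ lie over $x,y$. All paths from $v$ to $w$ have the same image in $\ov R_{xy}$, so the morphism $R_{vw}\to\ov R_{xy}$ factors through $\Q(0)$. This common image is thus rational and lies in the step $F^0$ of the Hodge filtration. By Claim 1, the same holds for $g\in\ov R_{xx}$. Then $g-1$ lies in $W_{-1}\cap F^0\cap\ov{F^0}=0$, so $\log g\in\fa$.
\end{proof}

\begin{lemma}\label{open}
Let $J$ be a set of components of $D$, and $M'=\ov M\setminus\bigcup_{i\notin J}D_i$. The kernel $\fk$ of $\fg(M)\to\fg(M')$ is a Hodge ideal, and the ideal $\Gr\fk$ is generated by the $\delta_i$, $i\in J$.
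\end{lemma}

\begin{proof}
Put $G=\pi_1(M)$ and $\fg=\fg(M)$. The kernel $K$ of $G\to\pi_1(M')$ is normally generated by the $\gamma_i$, $i\in J$. So $\fk\subset W_{-2}\fg$, and $\Gr_{-2}\fk$ is spanned by the corresponding $\delta_i$. By the exactness of $\Gr$, it suffices to show that $\fk/[\fg,\fk]$ is pure of weight $-2$.

Let $T\to M'$ be the principal $(\CC^*)^J$-bundle attached to the line bundles $\cO(D_i)$, $i\in J$. Their canonical sections define a morphism $s:M\to T$. It sends the $\gamma_i$ to the basis of the group $\Z^J$ of the fibre, whose image in $\pi_1(T)$ is central. Hence $s_*$ is onto, and $[G,K]\subset\ker s_*\subset K$.

Suppose that $\prod\gamma_i^{n_i}\in\ker s_*$. By the homotopy sequence of $T\to M'$, some sphere in $M'$ has intersection number $n_i$ with each $D_i$. Making it transverse to the $D_i$, we find that $\prod\gamma_i^{n_i}\in[G,K]$. Thus $\pi_1(T)=G/[G,K]$ and $\fg(T)=\fg/[\fg,\fk]$. So $\fk/[\fg,\fk]$ is the image of $\fg((\CC^*)^J)=\Q(1)^J$ under the inclusion of a fibre, and has weight $-2$.
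\end{proof}

Now let $X$ be a normal quasi-K\"ahler space with a model $\ov M$. By Lemma \ref{compact} for $M\to X$, the algebra $\fg(X)$ is the quotient of $\fg(M)$ by a Hodge ideal. We give it the quotient structure, and keep the notation $\gamma_i,\delta_i$ for the images.

A morphism $f:X\to Y$ to a normal space is a \emph{fibration} if, on an adapted model, $\ov f$ is onto with connected fibres. The map $f$ itself need not be proper or onto.

\begin{proposition}\label{kernel}
Let $f:X\to Y$ be a fibration which is injective on $H_1(\cdot,\Q)$, and take an adapted model. Then $\pi_1(X)\to\pi_1(Y)$ is onto, the kernel $\fk$ of $\fg(X)\to\fg(Y)$ is a Hodge ideal, and the ideal $\Gr\fk$ is generated by the $\delta_i$, $i\in J(f)$.
\end{proposition}

\begin{proof}
Put $M'=\ov f^{-1}(Y)$. Apply Lemma \ref{open} to $M\subset M'$ and Lemma \ref{compact} to $M'\to Y$. We find that $\pi_1(M)\to\pi_1(Y)$ is onto, and that the kernel of $\fg(M)\to\fg(Y)$ is a Hodge ideal whose graded ideal is generated by its part of degree $-1$ and the $\delta_i$, $i\in J(f)$. The same then holds for its image $\fk$. By assumption $\fk\subset[\fg(X),\fg(X)]\subset W_{-2}$, so $\Gr_{-1}\fk=0$.
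\end{proof}

\section{Proof of Theorem \ref{main}}

Put $\fg=\fg(X)$, and take a model adapted to $\sigma$. By the Appendix,
$$H_1(X,\Q)=H_1(\Alb(X),\Q),\qquad \Gr_{-1}\fg=H_1(A,\Q).$$
In particular, Proposition \ref{kernel} applies to every fibration through which $\alpha_X$ factors. We call $D_i$ \emph{horizontal} if $\ov\sigma(D_i)=\ov{Z'}$.

\medskip

$\bullet$ {\bf The general fibre.} Let $M_z$ be a general fibre of $M\to Z'$, and let $\fc$ be the image of $\fg(M_z)$ in $\fg$.

\begin{proposition}\label{central}
$\fc$ is a central Hodge ideal, pure of weight $-2$. It maps isomorphically onto the span of the horizontal $\delta_i$ in $\Gr_{-2}\fg$.
\end{proposition}

\begin{proof}
Over a dense Zariski open subset $U$ of $Z'$, the map $\ov\sigma$ is a submersion on $\ov M$ and on all strata of $D$. So $M|_U\to U$ is a fibre bundle with connected fibre $M_z$. As $\pi_1(M|_U)\to\pi_1(X)$ is onto, the image of $\pi_1(M_z)$ in $\pi_1(X)$ is normal. Hence $\fc$ is a Hodge ideal. It lies in $[\fg,\fg]$, because $\alpha_X$ contracts $M_z$. Therefore
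$$\Gr_{-1}\fc=0,\qquad \Gr_{-2}\fc\subset[\Gr_{-1}\fg,\Gr_{-1}\fg].$$

The Lie algebra $\Gr\fc$ is a quotient of $\Gr\fg(M_z)$ in which degree $-1$ has been killed. So it is generated, as a Lie algebra, by the classes of the meridians of $M_z$, which are the horizontal $\delta_i$. In particular, it lives in even degrees.

Since $\Gr\fc$ is an ideal, this forces $[\Gr_{-1}\fg,\Gr\fc]=0$. By the Jacobi identity and the inclusion above, $[\Gr_{-2}\fc,\Gr\fc]=0$. Thus $\Gr\fc$ is abelian, and is concentrated in degree $-2$. Finally $[\fg,\fc]\subset W_{-3}\fc=0$.
\end{proof}

$\bullet$ {\bf Line bundles.} Let $\Lambda$ be the group of divisors $\Delta=\sum m_iD_i$, $m_i\in\Z$, such that $\cO(\Delta)=\ov\sigma^*L_\Delta$ for a holomorphic line bundle $L_\Delta$ on $\ov{Z'}$ which is, topologically, the pull-back of a line bundle $\ell_\Delta$ on $A$. We do not ask $\ell_\Delta$ to be holomorphic. Since $X$ is normal, the canonical section of $\cO(\Delta)$ descends from $M$ to a trivialisation $s_\Delta$ of $\sigma^*L_\Delta$. We write $L^\times$ for a line bundle $L$ with its zero section removed.

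\begin{proposition}\label{dual}
For $\Delta=\sum m_iD_i$ with $m_i\in\Q$, the following are equivalent:

1. Some linear form $\lambda$ on $\Gr_{-2}\fg$ satisfies $\lambda(\delta_i)=m_i$ for all $i$.

2. $[\Delta]\in a^*H^2(A,\Q)$.

3. A positive multiple of $\Delta$ lies in $\Lambda$.

Thus $\Lambda\otimes\Q$ is the dual of the span of the $\delta_i$.
\end{proposition}

\begin{proof}
$1\Rightarrow2$. Define $\eta\in H^2(A,\Q)$ by $\eta(u,v)=\lambda([u,v])$ for $u,v\in\Gr_{-1}\fg$. Let $\Sigma\to\ov M$ be a closed connected oriented surface transverse to $D$. In the group of the punctured surface, the standard product of commutators $\prod[g_j,h_j]$ equals a product of loops around the punctures. Take classes in $\Gr_{-2}\fg$ and apply $\lambda$. Up to a universal sign, we get
$$\int_\Sigma a^*\eta=\sum_j\eta(g_j,h_j)=\sum_im_i(D_i\cdot\Sigma).$$
Such surfaces span $H_2(\ov M,\Q)$, so $[\Delta]=\pm a^*\eta$.

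\smallskip

$2\Rightarrow3$. Passing to a multiple, we may assume that $\Delta$ is integral and that $[\Delta]=a^*\eta$ for a translation invariant real form $\eta$ with integral periods. Since $[\Delta]$ has type $(1,1)$, the holomorphic form $a^*\eta^{2,0}$ is exact, hence zero. By the $\partial\bar\partial$-lemma, $\mathcal L=\cO(\Delta)$ has a hermitian metric with Chern form $a^*\eta$. Let $\ell$ be a $C^\infty$ line bundle on $A$ with a unitary connection $\nabla$ of Chern form $\eta$. Then $\mathcal L\otimes a^*\ell^{-1}$ is flat, with some holonomy $\chi:H_1(\ov M,\Z)\to U(1)$.

Let $V$ resolve a component of a fibre of $M\to X$. The map $a$ is constant on $V$. So $\mathcal L|_V$ is flat, with holonomy $\chi|_V$. The canonical section $s$ has no zero or pole on $V$, and $\log|s|$ is pluriharmonic there, hence constant. So $s$ is parallel, and $\chi|_V=1$.

By the Appendix, the groups $H_1(V,\Z)$ generate a subgroup of finite index in the kernel of the surjection $H_1(\ov M,\Z)\to H_1(A,\Z)$. After passing to a further multiple, $\chi$ thus comes from $A$, and we absorb it into $\nabla$. Now $\mathcal L=a^*\ell$ as bundles with connection.

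On a small ball of $A$, the $(0,2)$-part of the curvature of $\nabla$ is $d\ov\omega$, for a holomorphic $1$-form $\omega$ such that $d\omega$ is a multiple of $\eta^{2,0}$. By Dolbeault's lemma, $\ell$ has a smooth frame $\epsilon$ there with $\nabla^{0,1}\epsilon=\ov\omega\otimes\epsilon$. The form $a^*\omega$ is closed. Let $\Phi$ be a fibre of $\ov\sigma$ lying over this ball. As $a$ is constant on $\Phi$, the local primitives of $a^*\omega$ are locally constant on $\Phi$. Normalised to vanish on $\Phi$, they glue to a holomorphic function $u$ near $\Phi$. Then $\exp(-\ov u)\,a^*\epsilon$ is a holomorphic frame of $\mathcal L$ near $\Phi$.

Since $\ov\sigma_*\cO_{\ov M}=\cO_{\ov{Z'}}$, it follows that $L=\ov\sigma_*\mathcal L$ is a line bundle with $\ov\sigma^*L=\mathcal L$. The function $u$ also descends, so the frames $a^*\epsilon$ come from continuous frames of $L$. Hence $L$ is topologically the pull-back of $\ell$.

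\smallskip

$3\Rightarrow1$. We may assume $\Delta\in\Lambda$. Then $s_\Delta$ gives a continuous map $X\to\ell_\Delta^\times$ over $A$. The group $\pi_1(\ell_\Delta^\times)$ is a central extension of $\pi_1(A)$ by $\Z$, and $\gamma_i$ maps to $m_i\in\Z$. The induced map of Lie algebras sends $W_{-2}\fg$ to the central line $\Q$. It therefore kills $W_{-3}\fg=[\fg,W_{-2}\fg]$, and defines $\lambda$.
\end{proof}

$\bullet$ {\bf Construction of $B$.} Let $\Lambda_v\subset\Lambda$ consist of the divisors without horizontal component. The quotient $\Lambda/\Lambda_v$ is free. By Propositions \ref{central} and \ref{dual}, $\Lambda_v\otimes\Q$ is the annihilator of $\Gr_{-2}\fc$, and
\begin{equation}\label{cdual}
(\Lambda/\Lambda_v)\otimes\Q=\fc^*.
\end{equation}
Choose a basis $\Delta_1,\dots,\Delta_t$ of $\Lambda$ such that $\Delta_{r+1},\dots,\Delta_t$ is a basis of $\Lambda_v$. Write $L_j,\ell_j,s_j$ for the corresponding data.

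The $s_j$ with $j>r$ define a meromorphic map from $\ov M$ to the fibre product over $\ov{Z'}$ of the $\PP(L_j\oplus\cO)$, $j>r$. Let $\ov B$ be the normalisation of its image. Let $B\subset\ov B$ be the preimage of the fibre product of the $L_j^\times|_{Z'}$. We get a morphism $\psi:X\to B$.

These $s_j$ have no zero or pole on the general fibre of $\ov\sigma$, so they are constant on it. Hence $\ov B\to\ov{Z'}$ is bimeromorphic. So $B\to Z'$ is an affine modification, and $\psi$ is a fibration contracting $M_z$.

Blow up inside $D$ so that the model is also adapted to $\psi$. This does not change $\Lambda$ or $\Lambda_v$, because their elements correspond to pairs $(L_\Delta,s_\Delta)$, which do not depend on the model. Let $i\in J(\psi)$. Then the $s_j$ with $j>r$ have order $0$ along $D_i$. So $\delta_i$ is annihilated by $\Lambda_v$, that is, $\delta_i\in\Gr_{-2}\fc$. By Proposition \ref{kernel}, the kernel $\fk$ of $\fg\to\fg(B)$ satisfies $\Gr\fk\subset\Gr\fc$. Since $\fk$ contains $\fc$, we conclude that
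\begin{equation}\label{gB}
\fg(B)=\fg/\fc .
\end{equation}

The kernel in Claim 2 is therefore $\pi_1(X)^{nilp}\cap\exp\fc$. It is central and torsionfree, and it has rank $r$ because it contains the horizontal meridians. As $\fc$ meets $[\fg,[\fg,\fg]]\subset W_{-3}\fg$ trivially, this kernel injects into the finitely generated nilpotent group $\pi_1(X)_2'$. So it is isomorphic to $\Z^r$, and Claim 2 holds.

\medskip

$\bullet$ {\bf Construction of $P$.} Let $P_0\to B$ be the pull-back of the fibre product of the $L_j^\times$, $j\leq r$. The sections $s_1,\dots,s_r$ lift $\psi$ to a morphism $X\to P_0$. The group $\Z^r$ of the fibre is central in $\pi_1(P_0)$, and it injects into the torsionfree nilpotent group $\prod_{j\le r}\pi_1(\ell_j^\times)$. Hence we have an exact sequence
$$0\to\Q^r\to\fg(P_0)\to\fg(B)\to0 .$$
A horizontal $\gamma_i$ maps to the vector of the coefficients of $D_i$ in $\Delta_1,\dots,\Delta_r$. By \eqref{cdual}, the map $\fc\to\Q^r$ is an isomorphism. With \eqref{gB}, this gives $\fg\cong\fg(P_0)$.

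The image of $\pi_1(X)$ in $\pi_1(P_0)$ maps onto $\pi_1(B)$, and meets $\Z^r$ in a subgroup $H$ of finite index. Let $P\to P_0$ be the finite \'etale cover defined by this image, and let $\phi:X\to P$ be the lift. The action of $\CC^r$ on $P_0$ lifts to $P$, and makes $P\to B$ a principal bundle under $\CC^r/H\cong(\CC^*)^r$. By the Grauert--Remmert theorem, the cover extends to a finite cover of compactifications, for which $\phi$ is a morphism.

Now $\pi_1(X)\to\pi_1(P)$ is onto. So $\fg\to\fg(P)$ is onto, and it is injective because $\fg\to\fg(P_0)$ is. This proves Claim 1. Note that $P$ is finite over the fibre product $Q$ of all the $L_j^\times|_{Z'}$, $1\le j\le t$.

\medskip

$\bullet$ {\bf The remaining claims.} If $\phi\circ h$ is constant, then $\pi_1(Y)\to\pi_1(X)^{nilp}$ is trivial by Claim 1. Conversely, assume this map trivial, and replace $Y$ by a model. A logarithmic $1$-form on $Y$ without periods is zero. So $\alpha_X\circ h$, and hence $\sigma\circ h$, is constant. Each $s_j\circ h$ is then a morphism to a fibre $\CC^*$. It is trivial on $\pi_1$, because $\pi_1(\CC^*)$ injects into $\pi_1(\ell_j^\times)$. So it is constant too. As $P\to Q$ is finite, $\phi\circ h$ is constant. This is Claim 3.

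Suppose that no divisor in $\Lambda$ involves a $D_i$ with $i\in J(\sigma)$. Then $r=0$, and the $s_j$ have no zero or pole over $Z'$. They descend to a section of $Q\to Z'$, so $P=B=Z'$. This applies when $\alpha_X$ is proper, since $J(\sigma)$ is then empty.

If $X$ is quasi-projective, take $\ov X$ and $\ov M$ projective. Then $\ov{Z'}$ is projective, and the construction is algebraic by GAGA and Riemann's existence theorem. \qed

\section{Proofs of the Corollaries and of Theorem \ref{crit}}

\begin{proof}[Proof of Corollary \ref{class}]
By Theorem \ref{main}.2, $\pi_1(X)^{nilp}$ embeds in $\pi_1(B)^{nilp}\times\pi_1(X)_2'$. This gives Claim 1.

If $\dim Z'=1$, then $B$ is a smooth curve. Since $b_1(P)=b_1(X)=b_1(B)$, the $r$ Chern classes of $P\to B$ are independent in $H^2(B,\Q)$. So either $r=0$, or $r=1$, $B$ is compact and the degree is nonzero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
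Pull everything back to the universal cover of $\Alb(X)$, which is a vector space. Then $Z'$ becomes Stein, being finite over it. So does $Q$, which is closed in the vector bundle $\bigoplus(L_j\oplus L_j^{-1})$, and so does $P$, which is finite over $Q$. Thus $P^{nilp}$ is a cover of a Stein space, and is Stein. The equality in Claim 1 follows from Theorem \ref{main}.1.

Let $X^{nilp}\to X_1\to X$ be covers, and let $X_1\to S$ be a proper map to a Stein space. Then $X^{nilp}$ is a component of $X_1\times_PP^{nilp}$, hence is closed in $X_1\times P^{nilp}$. So it maps properly to the Stein space $S\times P^{nilp}$. This is Claim 2.

For Claim 3, let $X^+$ be the normalisation of the closure of the graph of $\phi$ in $\ov X\times P$. By normality, $\pi_1(X)\to\pi_1(X^+)$ is onto. Hence $X$, $X^+$ and $P$ have the same $\pi_1^{nilp}$. As $X^+\to P$ is proper, so is $(X^+)^{nilp}\to P^{nilp}$.
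\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We first compare $Z'$ with $Z_0'$, by the method of \cite{Ca}. Since $Z_0'$ is normal, the trace splits $\Q\to\varphi_*\Q$. So $\varphi$ is onto on rational homology. It is also injective on $H_1$, because $H_1(X,\Q)$ maps onto $H_1(Z',\Q)$ and injects into $H_1(\Alb(X),\Q)$. A homomorphism which is bijective on $H_1(\cdot,\Q)$ and onto on $H_2(\cdot,\Q)$ induces an isomorphism of Malcev Lie algebras (\cite{S}, Theorem 7.3). Hence $\fg(Z')\cong\fg(Z_0')$.

Moreover, $\varphi$ factors through the cover of $Z_0'$ defined by the image of $\pi_1(Z')$. The index of this image therefore divides $e$, which gives the assertion on the index.

Consider the condition
$$(*)\qquad \delta_i=0\ \text{ in }\Gr_{-2}\fg(X)\ \text{ for all } i\in J(\sigma).$$
By Proposition \ref{dual}, it is equivalent to 4. By Proposition \ref{kernel}, it implies $\fg(X)\cong\fg(Z')$, and hence 1, 2 and 3. If it fails for some $i$, then $\gamma_i$ is nontrivial in $\pi_1(X)'_2$ and trivial in $\pi_1(Z')$, so 1, 2 and 3 all fail. We saw at the end of the preceding section that 4 implies 5, and 5 implies 1 by Theorem \ref{main}.

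If $\alpha_X$ is proper, $J(\sigma)$ is empty. If $A$ is a point, then $\Gr_{-1}\fg(X)=0$, so $\Gr_{-2}\fg(X)=H_1(\Alb(X),\Q)$. The meridians indexed by $J(\sigma)$ vanish in this group. In both cases $(*)$ holds.
\end{proof}

\section{Proof of Theorem \ref{torsion}}

We use the following theorem of Serre (see \cite{W}, Th\'eor\`eme 3).

\medskip

\emph{For an abelian variety $\mathcal A$ over a number field $k$, there is an integer $c\geq1$ such that, for every prime $p$, the image of $\mathrm{Gal}(\ov k/k)$ in $\mathrm{Aut}(T_p\mathcal A)$ contains all the homotheties $\zeta^c$, $\zeta\in\Z_p^\times$.}

\medskip

The same holds over a finitely generated field of characteristic $0$. Indeed, one spreads $\mathcal A$ out over a normal variety over $\Q$, and the Galois image of a closed fibre is contained in that of the generic fibre.

Put $G=\pi_1(X)$. Let $K\subset N$ be the kernels of $G\to\pi_1(P)$ and $G\to\pi_1(B)$. Since $P\to B$ is a principal bundle, $[G,N]\subset K$. By Theorem \ref{main}.1, the image $K_n$ of $K$ in $G_n$ is finite. We have to bound the primes dividing $|K_n|$.

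\medskip

$\bullet$ {\bf Generators of $N$.} Take a projective model adapted to $\psi:X\to B$, and put $M'=\ov\psi^{-1}(B)$. Let $N^0\subset N$ be the normal closure of the $\gamma_i$, $i\in J(\psi)$. Then $G/N^0$ is a quotient of $\pi_1(M')$. By Lemma \ref{compact}.1, $N/N^0$ is normally generated by loops in fibres of $M'\to B$. Finitely many of them suffice, since $\pi_1(B)$ is finitely presented.

Each of these loops is a product of paths in projective manifolds $V$. By the Lefschetz theorem, such a path can be moved, with fixed ends, into a curve in $V$. So $N/N^0$ is normally generated by the groups $\pi_1(C)$ of finitely many connected projective curves $C\subset M'$.

Choose a finitely generated field $k\subset\CC$ over which all these varieties and maps are defined, including a base point, the $D_i$, the components of the normalisations of the curves $C$, and the points lying over the singular points of these curves. Let $\mathcal A$ be the product of $\Alb(\ov M)$, of the Jacobians of these components, and of one elliptic curve. Let $c$ be given by Serre's theorem for $\mathcal A$.

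\medskip

$\bullet$ {\bf Weights modulo $p$.} Let $p>2cn+1$ be a prime which divides neither $|K_4|$ nor the order of the torsion of $H_1(\ov M,\Z)$. We shall show that $p\nmid|K_n|$. The last two conditions exclude finitely many primes, independently of $n$, so the theorem will follow.

Let $\Pi$ be the pro-$p$ completion of $G_n$. From now on, $K,N,N^0$ denote the closures of their images in $\Pi$, and all subgroups are closed. The $p$-torsion of a finitely generated nilpotent group injects into its pro-$p$ completion. So it suffices to show that $K=1$.

Let $\zeta\in\Z_p^\times$ be a primitive root modulo $p$, and put $w=\zeta^c$. The order of $w$ modulo $p$ is at least $(p-1)/c>2n$. Choose $\tau\in\mathrm{Gal}(\ov k/k)$ acting as $w$ on $T_p\mathcal A$. By the Weil pairing, it acts as $w^2$ on $\Z_p(1)$. It also acts on $\Pi$, which is a characteristic quotient of the geometric \'etale fundamental group, and it preserves $K$, $N$ and $N^0$.

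Say that a finitely generated $\Z_p$-module with an action of $\tau$ has \emph{weights in $[i,j]$} if $\prod_{m=i}^j(\tau-w^m)$ is topologically nilpotent on it. This property passes to subquotients and extensions, and weights add in tensor products.

The module $H_1(M,\Z_p)$ is an extension of $T_p\Alb(\ov M)$ by a quotient of $\Z_p(1)^I$. So $\Pi^{ab}$ has weights in $[1,2]$, and $\Gamma_m\Pi/\Gamma_{m+1}\Pi$ has weights in $[m,2m]$. Since $p\nmid|K_4|$, we have $K\subset\Gamma_5\Pi$. This settles the case $n\leq4$. For $n\geq5$, filtering $K$ by the $K\cap\Gamma_m\Pi$ shows that
\begin{equation}\label{high}
K/[\Pi,K]\ \text{ has weights in }[5,2n].
\end{equation}

On the other hand, $H_1(C,\Z_p)$ is an extension of the homology of the dual graph, on which $\tau$ acts trivially, by Tate modules of Jacobians. So it has weights in $[0,1]$. The image of $N^0$ in $N/[\Pi,N]$ is a quotient of $\Z_p(1)^{J(\psi)}$, and the cokernel is a quotient of $\bigoplus H_1(C,\Z_p)$. These maps commute with $\tau$, because inner automorphisms act trivially on their targets. Hence $N/[\Pi,N]$ has weights in $[0,2]$, and so has its submodule $K/[\Pi,N]$.

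As $[\Pi,[\Pi,N]]\subset[\Pi,K]$, the commutator map makes $[\Pi,N]/[\Pi,K]$ a quotient of $\Pi^{ab}\otimes N/[\Pi,N]$. Therefore
\begin{equation}\label{low}
K/[\Pi,K]\ \text{ has weights in }[0,4].
\end{equation}

Now $w^i\not\equiv w^j$ modulo $p$ for $0\le i\le4<j\le2n$. So \eqref{high} and \eqref{low} give $K=[\Pi,K]$. Since $\Pi$ is nilpotent, $K=1$. \qed

\section{Remarks and examples}

In both examples, $E=\CC/\Omega$ is an elliptic curve.

\begin{example}\label{ex1}
Let $X=L^\times$, for a line bundle $L$ of nonzero degree on $E$ (\cite{CDY}, \cite{AC}). Then $Z'=E$, and $\pi_1(X)$ is a Heisenberg group. As $X\to E$ is onto, the only affine modification through which it factors is $E$ itself. So the bundle in Theorem \ref{main} is needed. Here $B=E$ and $P=X$.
\end{example}

\begin{example}\label{ex2}
In $A=E\times E$, consider the three curves $x=0$, $y=0$ and $x+y=0$. They meet only at the origin. Blow up the origin and remove their strict transforms, and call the result $X$. Surfaces of a similar kind are used in \cite{PR} to produce virtually nilpotent groups of class three.

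The three boundary curves have independent classes, so $\Alb(X)=Z'=A$. The group $\Lambda=\Lambda_v$ consists of the boundary divisors with $m_1+m_2+m_3=0$, and $P=B=X$.

Let $\widetilde X$ be the cover of $X$ induced by $\CC^2\to A$. Its first homology is generated by the meridians $e_1(u),e_2(u),e_3(u)$ of the lines $x=u$, $y=u$, $x+y=u$, for $u\in\Omega$. The exceptional curves give the relations
$$e_1(u)+e_2(v)+e_3(u+v)=0\qquad(u,v\in\Omega).$$
A linear form on this group is thus a triple of functions $(l+b_1,\ l+b_2,\ -l-b_1-b_2)$ on $\Omega$, with $l$ linear and $b_1,b_2$ constant. So $H_1(\widetilde X,\Z)/\mathrm{Torsion}$ is a lattice of rank $4$, on which $\pi_1(A)$ acts unipotently and nontrivially. The corresponding extension of $\pi_1(A)$ is a torsionfree nilpotent quotient of $\pi_1(X)$. Hence the kernel of $\pi_1(X)^{nilp}\to\pi_1(A)$ is not central.

A Zariski open subset $U\subset A$ containing $\alpha_X(X)$ contains the origin, and so has finite complement. Then $\pi_1(U)=\pi_1(A)$, and any principal $(\CC^*)^r$-bundle over $U$ has for fundamental group a central extension of $\pi_1(A)$. So Theorem \ref{main} becomes false if $B$ is required to be Zariski open in $Z'$.
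\end{example}

The constant in Theorem \ref{torsion} must depend on $X$. Indeed, for each prime $p$ there are Godeaux--Serre manifolds with fundamental group $\Z/p$, and for them $P$ is a point. We have not been able to decide whether the bound must depend on $n$, even for projective manifolds.

\begin{question}\label{q}
For a given $X$, does $\pi_1(X)\to\pi_1(P)$ induce an isomorphism of pro-$p$ completions for all but finitely many $p$?
\end{question}

\section{Appendix: the quasi-Albanese map of a normal space}

For normal quasi-projective varieties, the map is constructed in \cite{AC} and \cite{CDY}. We recall the construction in the form used above.

Let $\ov M$ be a model of $X$. The quasi-Albanese variety of $M$ is
$$\Alb(M)=H^0(\ov M,\Omega^1_{\ov M}(\log D))^*/H_1(M,\Z).$$
It is an extension of $\Alb(\ov M)$ by some $(\CC^*)^k$. Integration gives a map $M\to\Alb(M)$, which induces an isomorphism on $H_1(\cdot,\Z)/\mathrm{Torsion}$.

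Let $V$ run through resolutions of the components of the fibres of $M\to X$. The images of the $\Alb(V)$ generate a compact subtorus $S\subset\Alb(M)$. We put $\Alb(X)=\Alb(M)/S$, and let $A$ be the quotient of $\Alb(\ov M)$ by the image of $S$. Since $S\cap(\CC^*)^k$ is finite, $\Alb(X)$ is an extension of $A$ by $(\CC^*)^k$. The map $M\to\Alb(X)$ contracts the fibres of $M\to X$. By normality it descends to $\alpha_X:X\to\Alb(X)$.

By Lemma \ref{compact}.2, $H_1(X,\Q)$ is the quotient of $H_1(M,\Q)$ by the images of the $H_1(V,\Q)$. Hence $H_1(X,\Q)=H_1(\Alb(X),\Q)$ and $\Gr_{-1}\fg(X)=H_1(A,\Q)$. By construction, $a:\ov M\to A$ is constant on each $V$ and is onto on $H_1(\cdot,\Z)$, and the groups $H_1(V,\Z)$ generate a subgroup of finite index in the kernel.

We compactify $\Alb(X)$ as a $(\PP^1)^k$-bundle over $A$. The fibre coordinates of $\alpha_X$ are locally exponentials of integrals of logarithmic forms with integral residues, so $\alpha_X$ is a morphism. On an adapted model, $\ov\sigma:\ov M\to\ov{Z'}$ is the Stein factorisation of its extension, and $Z'\subset\ov{Z'}$ is the preimage of $\Alb(X)$. The map $M\to Z'$ descends to the fibration $\sigma:X\to Z'$.

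\end{document}
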